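\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Dense Minkowski Vacua in Type II String Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine where supersymmetric Minkowski vacua can lie in the effective theory of type II orientifolds with non-geometric fluxes. Suppose that, in IIA language, there is at least one complex structure modulus and there are more K\"ahler than complex structure moduli. We prove that, for any intersection numbers and any fixed non-zero tadpole charges, vacua with integer fluxes and all moduli massive are dense in the region where the net source tension is negative. There are none outside this region. The vacua need no Romans mass and survive all perturbative $\alpha'$ corrections to the prepotential. A similar result holds with exact Calabi--Yau periods, and we apply it to an orientifold with 64 chiral multiplets and no D-branes.
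\end{abstract}

\section{Introduction}

Fluxes can fix all the moduli of a type II compactification, but the resulting supersymmetric vacua are usually anti-de Sitter. A Minkowski vacuum must solve one more equation than there are fields, and for quantised fluxes this is an arithmetic condition.

Micu, Palti and Tasinato \cite{MPT} showed that the condition can be met on orientifolds with $SU(3)\times SU(3)$ structure, whose superpotential includes non-geometric fluxes \cite{STW1,ACFI,BG,GLW}. With $n$ K\"ahler and $p$ complex structure moduli in IIA, they found that $p<n$ is necessary and gave integer solutions for small $n$ and $p$. For $1\le p<n$ they argued that the moduli can be made large at fixed tadpole charges. Three problems remained. In the general case flux quantisation was assumed rather than proved. The shape of the internal space degenerates along their families. Finally, their solutions have a non-zero Romans mass, so the $\alpha'^3$ term of the prepotential moves them away from $W=0$.

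Palti \cite{Palti} addressed the last problem by using exact periods at special points, and gave two toy models. Plauschinn \cite{Plau} derived general restrictions on the Hodge numbers. Vacua on tori were surveyed in \cite{STW2,BP}, and in \cite{STW2} they appeared numerically to accumulate in finite regions of parameter space. A different line of work uses Landau--Ginzburg models with no K\"ahler moduli \cite{BBVW}. It has recently produced Minkowski vacua with 85 massive fields, at string coupling $2/\sqrt3$ \cite{DLR}. To our knowledge there is no existence theorem for general $n$ and $p$, and no description of the set of Minkowski vacua.

In this paper we find the closure of that set. For $1\le p<n$, any intersection numbers and any fixed non-zero charges, vacua with integer fluxes and a non-degenerate mass matrix occur in \emph{every} open subset of a half-space in moduli space, and nowhere outside it (Theorem \ref{thm:main}). When the net charge is that of the orientifold planes, this half-space contains all the physical values of the moduli. In particular large volume and weak coupling can be reached with the shape held near any chosen value. The vacua are insensitive to the $\alpha'^3$ term, and the range of $p$ cannot be enlarged. We also prove a version with exact periods (Theorem \ref{thm:exact}), which applies to the Fermat sextic threefold.

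These are results about the four-dimensional theory defined by the flux superpotential and the cohomological Bianchi identities, which is the setting of \cite{MPT,Palti,Plau}. We do not construct ten-dimensional solutions.

Section \ref{sec:geo} collects the geometry that we need, and section \ref{sec:comp} defines the effective theory. Section \ref{sec:vac} gives the no-go theorems, an explicit family and the two existence proofs, and ends with the limitations of the effective description. The sextic is treated in the appendix.

\section{Some special geometry}\label{sec:geo}

In this section we recall how a flux vector is related to the Hodge decomposition. We then quote the one result from number theory on which the proofs rely.

\subsection{Periods and the Hodge metric}

Let $\Lambda$ be the flux lattice, of rank $2n+2$, with integral symplectic form $\la\,,\ra$. Let $\Omega(z)$ be the period vector, a function of $n$ moduli $z^a$. We write
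\begin{equation}
P_v(z)=\la v,\Omega(z)\ra\,,\qquad V_z=\{v\in\Lambda\otimes\R:\ P_v(z)=0\}\,.
\end{equation}
The following facts are standard \cite{CdlO}. The space $V_z$ has real dimension $2n$, and $V_z\otimes\C=H^{2,1}\oplus H^{1,2}$. An element $G$ of $V_z\otimes\C$ lies in $H^{2,1}$ exactly when $\partial_aP_G(z)=0$. Let $J$ be the complex structure on $V_z$ that acts as $i$ on $H^{2,1}$, so that $H^{2,1}=\{Jv+iv: v\in V_z\}$. The Hodge metric
\begin{equation}
(u,v)=\la Ju,v\ra
\end{equation}
is positive definite. We write $\C v$ for the real span of $v$ and $Jv$. For a complex subspace of $V_z$ the metric and symplectic complements agree, and we denote both by $\perp$.

We identify a tangent vector $x^a$ with $x\in V_z$ through $x^aD_a\Omega=Jx+ix$. For $v\in V_z$ this gives
\begin{equation}\label{grad}
x^a\partial_aP_v=-(v,x)+i\la v,x\ra\,,
\end{equation}
so the kernel of the gradient of $P_v$ is $(\C v)^\perp$. The Hessian of $P_{Jv+iv}$ at $z$ is the Yukawa coupling contracted with $v$. We call this quadratic form $Y_v$. It depends complex-linearly on $v$.

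We call $z$ \emph{arithmetic} if $H^{3,0}$ and $H^{2,1}$ are both defined over one imaginary quadratic field $\Q(\sqrt{-\Delta})$. Then $V_z$ is a rational subspace and $\sqrt\Delta\,J$ is a rational map. Complex spans of rational vectors, and their complements, are therefore rational. The use of such points to obtain $W=0$ goes back to \cite{DGKT1}; see also \cite{Palti,KW}.

\subsection{The large volume periods}

At large IIA volume we write $v=(v^0,v^a,v_a,v_0)\in\Z^{2n+2}$, with
\begin{align}
P_v(z)&=v_0+v_az^a+\tfrac12\kappa_{abc}v^az^bz^c+v^0\left(\tfrac16\kappa_{abc}z^az^bz^c+i\xi\right),\label{cubic}\\
\la v,w\ra&=v_0w^0-v_aw^a+v^aw_a-v^0w_0\,.\label{form}
\end{align}
The $\kappa_{abc}$ are the integer intersection numbers. The real constant $\xi$ is the $\alpha'^3$ correction, proportional to $\zeta(3)$ times the Euler number. We abbreviate $\kappa(x,y,w)=\kappa_{abc}x^ay^bw^c$, and write $\kappa_x$ for the matrix $\kappa_{abc}x^c$. The imaginary part of $z$ lies in the K\"ahler cone $\mathcal K$, an open cone on which $\kappa(t,t,t)>0$ and $\kappa_t$ has signature $(1,n-1)$. For $\xi\neq0$ we refer to the Hodge metric only where the volume is large enough for it to be positive.

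Re-expanding $P_v$ around a real point $b$ preserves (\ref{form}). It also leaves unchanged the first non-zero entry in the list $v^0,v^a,v_a$. Now let $z=b+i\lambda\hat t$, with $\hat t$ in a compact subset of $\mathcal K$ and $\lambda$ large. The substitution $P(z)\to\lambda^{-3/2}P(b+\lambda z)$ is symplectic. It maps the Hodge structure at $z$ to the one at $i\hat t$ with $\xi$ replaced by $\xi/\lambda^3$, and these form a compact family. It multiplies the re-expanded entries $v^0,v^a,v_a$ by $\lambda^{3/2},\lambda^{1/2},\lambda^{-1/2}$. Hence there is a $c>0$ such that, for $v\in V_z$,
\begin{equation}\label{norms}
(v,v)\ge \frac c\lambda\quad\text{if } v\in\Lambda\setminus\{0\}\,,\qquad
(v,v)\ge c\lambda\sum_a(v^a)^2\quad\text{if }v^0=0\,.
\end{equation}
For the first bound we used that $v^0,v^a,v_a$ cannot all vanish when $P_v(z)=0$ and $v\ne0$.

\subsection{Points on a horocycle}

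Let $\mathbb H$ be the upper half-plane and let $\Psi$ be a smooth function of compact support on $SL(2,\Z)\backslash\mathbb H$, with hyperbolic mean $\overline\Psi$. Burrin, Shapira and Yu \cite[Theorem 1.1]{BSY} proved that, for every $\epsilon>0$,
\begin{equation}\label{bsy}
\Big|\frac1D\sum_{j=0}^{D-1}\Psi\Big(x+\frac jD+iy\Big)-\overline\Psi\Big|\le C_{\Psi,\epsilon}\Big(y^{1/2}+D^{-1}y^{-1/2-7/64-\epsilon}\Big),
\end{equation}
for all real $x$, all $y>0$ and all integers $D\geq1$. If $D\ge c/y$, the right hand side tends to zero with $y$. Taking $\Psi$ to be a bump function gives the following.

\begin{lemma}\label{lem:horo}
Fix a non-empty open set $O\subset\mathbb H$ and $c>0$. For all sufficiently small $y$, every real $x$ and every integer $D\ge c/y$, one of the points $x+j/D+iy$, $j\in\Z$, is $SL(2,\Z)$-equivalent to a point of $O$.
\end{lemma}

\section{The compactifications}\label{sec:comp}

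\subsection{The superpotential and tadpoles}

Besides the $z^a$ there are $p+1$ chiral fields $\Phi^K=c^K+is^K$, $K=0,\dots,p$. The RR flux is a vector $F\in\Lambda$, and the NS, metric and non-geometric fluxes form $p+1$ vectors $\Xi_K\in\Lambda$. The superpotential is \cite{BG,GLW,Palti,Plau}
\begin{equation}\label{W}
W=P_F(z)+\Phi^KP_{\Xi_K}(z)\,.
\end{equation}
The Bianchi identities and tadpole conditions are
\begin{equation}\label{tad}
\la\Xi_K,\Xi_L\ra=0\,,\qquad \la F,\Xi_K\ra=N_K\,.
\end{equation}
The integers $N_K$ are fixed by the sources. Orientifold planes contribute positively to them, and $N\cdot s=N_Ks^K$ is proportional to minus the net source tension. As in \cite{MPT}, we ignore possible half-integer shifts in flux quantisation.

By a \emph{vacuum} we mean a solution of $W=dW=0$ with $s\ne0$, for integer fluxes obeying (\ref{tad}). We call it \emph{massive} if the Hessian of $W$ in all $n+p+1$ fields is invertible. For any regular K\"ahler potential, this is the condition that all the scalars have positive mass squared.

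\subsection{The mirror map}

In IIA with O6-planes the $z^a$ are the K\"ahler moduli, and the $\Phi^K$ contain the dilaton and the $p$ complex structure moduli. The entry $F^0$ is minus the Romans mass. The $\Xi_K^a$ are non-geometric $Q$-fluxes and the $\Xi_K^0$ are $R$-fluxes. The inverse string coupling is a function of degree one in $s$, divided by the square root of the volume.

The model of \cite{MPT} is the case $\xi=0$, $z=iT$, $\Phi=(iS,iU_k)$, $N_K=-Q_K$, with
\begin{equation}\label{mpt}
F=(-m^0,-p^a,-q_a,e_0)\,,\quad \Xi_0=(0,m^a,-e_a,h_0)\,,\quad \Xi_k=(0,0,-e_a^{\;k},h^k)\,.
\end{equation}
Like \cite{Palti}, we also allow $\Xi_k^a\ne0$.

In IIB with O3/O7-planes and $h^{1,1}_-=0$ we have $n=h^{2,1}_-$ and $p=h^{1,1}$. Here $\Phi^0$ is the axio-dilaton, $\Xi_0$ is the $H$-flux and the $\Xi_k$ are $Q$-fluxes.

\subsection{Redefinitions of the fluxes}\label{sec:redef}

Two operations take massive vacua to massive vacua. They are not symmetries of the K\"ahler potential, and we use them only to generate solutions. First, for $g\in GL(p+1,\Z)$, the replacement $\Xi\to g\,\Xi$, $\Phi\to (g^T)^{-1}\Phi$ preserves $W$ and sends $N\to gN$. Second, for a positive integer $\delta$, the replacement $F\to\delta F$, $\Phi\to\delta\Phi$ multiplies $W$ and $N$ by $\delta$.

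Every non-zero $N$ is reached in this way from $(1,0,\dots,0)$, and the sign of $N\cdot s$ is preserved. For existence proofs we may therefore take
\begin{equation}\label{Nred}
N=(1,0,\dots,0)\,,\qquad \tau\equiv\Phi^0\in\mathbb H\,.
\end{equation}
For these charges there is a third operation. Given $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL(2,\Z)$, set
\begin{equation}\label{sl2}
F'=\alpha F-\beta\,\Xi_0\,,\quad \Xi_0'=\delta\,\Xi_0-\gamma F\,,\quad \tau'=\frac{\alpha\tau+\beta}{\gamma\tau+\delta}\,,\quad \Phi'^k=\frac{\Phi^k}{\gamma\tau+\delta}\,.
\end{equation}
This preserves (\ref{tad}) and divides $W$ by $\gamma\tau+\delta$, so it also preserves massive vacua.

\section{Supersymmetric Minkowski vacua}\label{sec:vac}

We first rewrite the vacuum equations. The conditions $W=\partial_KW=0$ say that $F$ and the $\Xi_K$ lie in $V_z$. The conditions $\partial_aW=0$ then say that $F+\Phi^K\Xi_K\in H^{2,1}$, that is
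\begin{equation}\label{vac}
F+c^K\Xi_K=J\eta\,,\qquad \eta\equiv s^K\Xi_K\,.
\end{equation}
The Hessian of $W$ has blocks $Y_\eta$, $\partial_aP_{\Xi_K}$ and zero. It is invertible exactly when the gradients $\partial_aP_{\Xi_K}$ are independent and $Y_\eta$ is non-degenerate on their common kernel. By (\ref{grad}), a vacuum is therefore massive if and only if
\begin{equation}\label{massive}
\begin{gathered}
\text{the $\Xi_K$ are complex-linearly independent, and}\\
\text{$Y_\eta$ is non-degenerate on } X=(\C\Xi_0+\dots+\C\Xi_p)^\perp.
\end{gathered}
\end{equation}

\subsection{Some no-go theorems}\label{sec:nogo}

\subsubsection{No massive vacua if $p\ge n$ or $N\cdot s\le0$}

Condition (\ref{massive}) requires $p+1\le n$ and implies $\eta\ne0$. Pairing (\ref{vac}) with $\eta$ and using (\ref{tad}) gives
\begin{equation}\label{Ns}
N\cdot s=(\eta,\eta)>0\,.
\end{equation}
Versions of both restrictions appear in \cite{MPT,Plau}. Our main theorem shows that for $p\geq1$ they are the only restrictions on the closure of the set of vacua.

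\subsubsection{No weak coupling at large volume and fixed shape if $p=0$}

For $p=0$, equation (\ref{Ns}) reads $N_0=s^0(\Xi_0,\Xi_0)$. On a compact subset of moduli space this bounds $\Xi_0$, and then (\ref{vac}) bounds $F$. Such a subset thus contains finitely many massive vacua, in line with \cite{BGST}.

For $\im z=\lambda\hat t$ the first bound in (\ref{norms}) gives $s^0\le N_0\lambda/c$. The inverse IIA string coupling scales as $s^0\lambda^{-3/2}$, and so is $O(\lambda^{-1/2})$.

\subsubsection{No fixed shape with the restricted fluxes}

For the fluxes (\ref{mpt}), stabilising all the moduli requires $m^a\neq0$ \cite{MPT}. The vector $\eta$ then has $\eta^0=0$ and $\eta^a=s^0m^a$, so (\ref{norms}) and (\ref{Ns}) give
\begin{equation}
N\cdot s\ge c\lambda\,(s^0)^2\,.
\end{equation}
If $N$ is fixed and $s^0\geq1$, one of the ratios $s^k/s^0$ must diverge as $\lambda\to\infty$. These ratios determine the IIA complex structure. The degeneration found in \cite{MPT} is therefore forced by the ansatz, and we need $\Xi_k^a\ne0$ to avoid it.

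\subsection{Two K\"ahler and one complex structure moduli}

Before the general case we give a family in closed form. We use the intersection numbers and charges of the example in \cite{MPT}, namely $\kappa_{122}=4$, $\kappa_{222}=2$, $\kappa_{111}=\kappa_{112}=0$ and $N=(32,32)$. Take $F=(0,0,q,0)$ and $\Xi_K=(0,m_K,0,h_K)$, so that
\begin{equation}
W=q\cdot z+\Phi^K\left(\tfrac12\kappa(m_K,z,z)+h_K\right).
\end{equation}
The Bianchi identity holds trivially, and $N_K=-q\cdot m_K$. A point $z=it$, $\Phi=is$ is a vacuum if
\begin{equation}\label{exeq}
q\cdot t=0\,,\qquad h_K=\tfrac12\kappa(m_K,t,t)\,,\qquad q=\kappa_t\,(s^Km_K)\,.
\end{equation}
For any integer $r\ge1$ choose
\begin{equation}
\begin{gathered}
q=32(-r,\,r+1)\,,\qquad m_0=(r,\,r-1)\,,\qquad m_1=-(r+2,\,r+1)\,,\\
h_0=7r^2-r-4\,,\qquad h_1=-(7r^2+13r+4)\,.
\end{gathered}
\end{equation}
Both charges equal 32, and (\ref{exeq}) is solved by
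\begin{equation}
t=\frac{(r+1,\,r)}{\sqrt r}\,,\qquad s^0=\frac{2(7r^2+13r+4)}{\sqrt r}\,,\qquad s^1=\frac{2(7r^2-r-4)}{\sqrt r}\,.
\end{equation}
To check this, note that $\kappa(t,t,\cdot)=(4r,\,10r+8)$ and $s^Km_K=4r^{-1/2}(5r+4,\,-2r)$. The vacuum is massive, because $\det(m_0,m_1)=-2$ and $X=0$.

As $r\to\infty$ the ratios $t^1/t^2$ and $s^1/s^0$ tend to one, while $t\sim r^{1/2}$ and $g_s^{-1}\sim r^{3/4}$. These are the scalings of the anti-de Sitter vacua of \cite{DGKT2}, now with $W=0$.

\subsection{The general case}

\begin{theorem}\label{thm:main}
Take the periods (\ref{cubic}), with any intersection numbers and any $\xi$. Let $1\le p\le n-1$ and let $N\in\Z^{p+1}$ be non-zero. Then every non-empty open subset of
\[
\{(z,\Phi):\ \im z\in\mathcal K,\ N\cdot s>0\}
\]
contains a massive vacuum with charges $N$ and with $F^0=\Xi^0_K=0$.
\end{theorem}

When $F^0=\Xi_K^0=0$ the superpotential does not contain $\xi$, so we set $\xi=0$ in the proof. We also assume (\ref{Nred}). The proof has three parts. We build a vacuum with $p=1$ from two flux vectors, show that the fields $\Phi^k$ can then be added and moved freely, and finally place $z$ and $\tau$ where we want them. The first two parts hold for any periods.

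\subsubsection{A vacuum from two fluxes}

\begin{lemma}\label{lem:two}
Let $F,\Xi_0\in\Lambda\cap V_z$, and let $E\in V_z$ be rational, with
\[
\la F,\Xi_0\ra=\la F,E\ra=1\,,\qquad E-\omega F\in H^{2,1}\,,\qquad \im\omega>0\,.
\]
Suppose that $\Xi_0\notin\C F$ and that $Y_F$ is non-degenerate on $(\C F+\C\Xi_0)^\perp$. Put $\varepsilon=\la\Xi_0,E\ra$. Then every point of the $SL(2,\Z)$ orbit of $\varepsilon+\omega$ is the value of $\tau$ in a massive vacuum at $z$ with $p=1$ and $N=(1,0)$. Its fluxes lie in the span of $F$, $E$ and $\Xi_0$.
\end{lemma}

\begin{proof}
The rational vector $w=\Xi_0-E-\varepsilon F$ has zero symplectic product with $F$ and $E$, and hence with $\Xi_0$. Let $\Xi_1=jw$, where the integer $j>0$ clears denominators. Then (\ref{tad}) holds. At $\tau=-1/(\varepsilon+\omega)$ and $\Phi^1=-\tau/j$ we have
\[
F+\tau\,\Xi_0+\Phi^1\Xi_1=F+\tau(E+\varepsilon F)=\tau(E-\omega F)\in H^{2,1},
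\]
so this point is a vacuum. Since $E-\omega F\in H^{2,1}$, we have $E\in\C F$, and so $\eta$ is a non-zero element of $\C F$. It follows that $\C\Xi_0+\C\Xi_1=\C F+\C\Xi_0$ and that $Y_\eta$ is a non-zero multiple of $Y_F$. Thus (\ref{massive}) holds. The rest of the orbit is obtained from (\ref{sl2}).
\end{proof}

\subsubsection{The remaining moduli}

\begin{lemma}\label{lem:rest}
Suppose that there is a massive vacuum with $p=1$, $N=(1,0)$ and $\Phi^0=\tau$ at an arithmetic point $z$. Then for each $p$ with $1\le p\le n-1$ there are massive vacua with charges (\ref{Nred}) and the same $z$ and $\tau$, for a dense set of $(\Phi^1,\dots,\Phi^p)\in\C^p$. For the periods (\ref{cubic}), the conditions $F^0=\Xi_K^0=0$ can be preserved.
\end{lemma}

\begin{proof}
We add one field at a time. Take a massive vacuum with $p<n-1$, so that the rational space $X$ in (\ref{massive}) is non-zero. Consider the non-zero $y\in X$ for which $Y_\eta$ is non-degenerate on $X\cap(\C y)^\perp$. They are the points where a polynomial in the real coordinates of $y$, a bordered determinant, does not vanish. This polynomial is not identically zero, because a non-degenerate quadratic form has non-degenerate hyperplanes.

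The condition depends only on the line $\C y$, and each such line contains a non-zero vector with $y^0=0$. We can therefore satisfy it with a lattice vector $y$, and impose $y^0=0$ if required. By (\ref{vac}), $F$ lies in the complex span of the $\Xi_K$, so $y$ has zero symplectic product with all the fluxes. Setting $\Xi_{p+1}=y$ and $\Phi^{p+1}=0$ gives a massive vacuum with one more field.

Next, for integers $a^k,b^k$ and $j>0$, make the replacements
\[
F\to F-b^k\Xi_k\,,\quad \Xi_0\to\Xi_0-a^k\Xi_k\,,\quad \Xi_k\to j\,\Xi_k\,,\quad \Phi^k\to\frac{\Phi^k+a^k\tau+b^k}{j}\,,
\]
where $k=1,\dots,p$. They preserve $W$. They also preserve (\ref{tad}), since $N_k=0$. As $\tau$ is not real, the new values of the $\Phi^k$ are dense in $\C^p$.
\end{proof}

\subsubsection{Fixing the K\"ahler moduli and $\tau$}

Let $U$ be a non-empty open set of values of $z$, and let $O\subset\mathbb H$ be non-empty and open. By Lemma \ref{lem:rest} it remains to find a massive vacuum with $p=1$ and $F^0=\Xi_K^0=0$, with $z\in U$ arithmetic and $\tau\in O$.

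\paragraph{The RR flux.}
We first choose $b_*+it_*\in U$ and a real vector $\mu_*$ with
\begin{equation}\label{generic}
\kappa(t_*,t_*,\mu_*)=0\,,\qquad \det\kappa_{\mu_*}\ne0\,.
\end{equation}
The polynomial $\mu\mapsto\det\kappa_\mu$ is non-zero on $\mathcal K$. It vanishes on the whole hyperplane $\kappa(t,t,\mu)=0$ only if $\kappa(t,t,\cdot)$ is proportional to one of its finitely many linear factors. The map $t\mapsto\kappa(t,t,\cdot)$ is a local diffeomorphism and $n\ge2$, so this excludes only a nowhere dense set of $t$. Hence (\ref{generic}) can be arranged.

Take a sequence of primitive integer covectors $q$ with $|q|\to\infty$, whose directions tend to that of $\kappa_{t_*}\mu_*$. For each $q$ choose rational vectors $t$ and $b$ with
\begin{equation}
q\cdot t=0\,,\qquad q\cdot b\in\Z\,,
\end{equation}
in such a way that $t\to t_*$ and $b\to b_*$. This is possible because $\kappa_{t_*}\mu_*$ annihilates $t_*$, and the hyperplanes $q\cdot b\in\Z$ have spacing $1/|q|$. Define
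\begin{equation}\label{nu}
\sigma=-q\cdot\kappa_t^{-1}q\,,\qquad \nu=\frac{\kappa_t^{-1}q}{\sigma}\,,\qquad\text{so that}\quad q\cdot\nu=-1\,.
\end{equation}
The signature of $\kappa_t$ makes $\sigma$ positive. For large $|q|$ we have $\sigma\asymp|q|^2$ and $|\nu|\asymp|q|^{-1}$. The direction of $\nu$ tends to that of $\mu_*$, so $\det\kappa_\nu\ne0$.

Let $D$ be the least common denominator of the entries of $\nu$. We claim that $t$ can be chosen so that
\begin{equation}\label{Dbound}
D\ge c\,\sigma\,,
\end{equation}
with $c>0$ independent of $q$.

For $n=2$, put $\mu=D\nu$. The binary form $\kappa(\mu,x,x)$ is non-zero, has integer coefficients, and vanishes at $x=t$. By Gauss's lemma it equals $(q\cdot x)(q'\cdot x)$ for a non-zero integer covector $q'$. Hence $|q|=O(|\mu|)$, and $D=|\mu|/|\nu|$ is at least a constant times $|q|^2$.

For $n\ge3$, fix $q$ and vary $t$ in a small ball in $\ker q$. If $\nu$ were constant there, the relation $\kappa_\nu t=q/\sigma$ would show that $\kappa_\nu$ vanishes on $\ker q\times\ker q$. Its rank would then be at most two, contradicting $\det\kappa_\nu\neq0$. So $\nu$ is a non-constant continuous function on the ball. Its denominators at rational points must then be unbounded, and (\ref{Dbound}) can be met.

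\paragraph{The remaining fluxes.}
Now fix $q$, $t$ and $b$, and write $x=z-b$. Define $F$, $E$ and $\Xi_0=(0,m,e,h)$ by
\begin{equation}\label{three}
P_F=q\cdot x\,,\qquad P_E=\tfrac12\kappa(\nu,x,x)\,,\qquad P_{\Xi_0}=\tfrac12\kappa(m,x,x)+\tilde e\cdot x+C\,.
\end{equation}
Here $\tilde e=e+\kappa_bm$ and $C=h+e\cdot b+\frac12\kappa(m,b,b)$. The vector $F$ is integral and $E$ is rational. All three vectors have $v^0=0$.

Pick an integer vector $m_*$ with $q\cdot m_*=-1$, and put $m=m_*+Lt$. We let $L\to\infty$ through integers for which $Lt$ and $L\kappa(b,t,\nu)$ are integral. Evaluating (\ref{form}) in the variable $x$ gives
\begin{equation}
\la F,\Xi_0\ra=\la F,E\ra=1\,,\qquad \varepsilon=\la\Xi_0,E\ra=-\tilde e\cdot\nu\,.
\end{equation}
On the line $x=\zeta t$ both $P_F$ and $P_E$ vanish, while
\begin{equation}\label{quad}
P_{\Xi_0}=A\zeta^2+B\zeta+C\,,\qquad A=\tfrac12\kappa(m,t,t)\,,\qquad B=\tilde e\cdot t\,.
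\end{equation}
Note that $A\to\infty$ with $L$.

Fix $j\in\Z$. By the definition of $D$, there is a class in $\Z^n/D\Z^n$ on which $-e\cdot\nu\equiv j/D$ modulo one. Choose $e$ in this class so that $\tilde e$ stays bounded as $L\to\infty$. Then choose the integer $h$ so that $|C-A|\le1$. Since $B$ is bounded, the quadratic (\ref{quad}) has a root $\zeta$ that tends to $i$.

We take $z=b+\zeta t$, so that $F$, $E$ and $\Xi_0$ lie in $V_z$. This point is arithmetic, because $\Omega$ and $\partial_a\Omega$ have entries in the imaginary quadratic field $\Q(\zeta)$. There $\partial_aP_E=\zeta(\kappa_t\nu)_a=(\zeta/\sigma)\,q_a$, and therefore
\begin{equation}
E-\omega F\in H^{2,1}\,,\qquad\omega=\zeta/\sigma\,.
\end{equation}

\paragraph{The masses.}
The form $Y_F$ is proportional to the Hessian of $P_{E-\omega F}$, which is $\kappa_\nu$. This matrix is invertible and $\kappa_\nu t=q/\sigma$. So $\ker q$ is the $\kappa_\nu$-orthogonal complement of $t$. As it contains $t$, the radical of $\kappa_\nu$ on $\ker q$ is exactly the line through $t$.

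On the other hand, $t^a\partial_aP_{\Xi_0}=2A\zeta+B\ne0$. Thus $\Xi_0\notin\C F$, and $(\C F+\C\Xi_0)^\perp$ is a complement to that line in $\ker q$. The form $Y_F$ is non-degenerate on it, and all the hypotheses of Lemma \ref{lem:two} hold.

\paragraph{The position of the vacuum.}
As $L\to\infty$ we have $z\to b+it$ and, modulo integers,
\begin{equation}\label{limit}
\varepsilon+\omega\ \longrightarrow\ -\kappa(b,m_*,\nu)+\frac jD+\frac i\sigma\,.
\end{equation}
Choose $|q|$ so large that $b+it\in U$ and that Lemma \ref{lem:horo} applies with $y=1/\sigma$, which (\ref{Dbound}) allows. For some $j$, the limit in (\ref{limit}) is then equivalent to a point of $O$. Both conditions are open, so they hold for large finite $L$. Lemma \ref{lem:two} now gives the required vacuum, and Theorem \ref{thm:main} is proved. \hfill$\square$

\medskip
The other perturbative terms of the prepotential are real and rational. On vectors with $v^0=0$, they shift the allowed values of $v_a$ and $v_0$ by rational linear functions of $v^a$. If $L$ is sufficiently divisible, this only moves $e$ and $h$ to fixed cosets of the integers, and the proof is unchanged. The theorem therefore holds for the full perturbative prepotential.

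This should be compared with the solutions of \cite{MPT}, for which the $\alpha'^3$ term gives $W=-im^0\xi$ at the critical point. That term is always present, since the IIA Euler number is at least $2(n-p)>0$.

\subsection{Exact periods}

We now drop the large volume approximation for the periods.

\begin{theorem}\label{thm:exact}
Let $z$ be an arithmetic point. Suppose that $Y_u$ is non-degenerate for some $u\in V_z$, and that $\Lambda\cap V_z$ contains two vectors with symplectic product one. Let $1\le p\le n-1$ and let $N\in\Z^{p+1}$ be non-zero. Then the values of $\Phi$ for which $(z,\Phi)$ is a massive vacuum with charges $N$ are dense in the half-space $N\cdot s>0$.
\end{theorem}

\begin{proof}
By section \ref{sec:redef} and Lemma \ref{lem:rest}, it is enough to take $p=1$ and $N=(1,0)$, and to reach a given open set $O$ of values of $\tau$. Write $\Lambda_z=\Lambda\cap V_z$, and take $u,v\in\Lambda_z$ with $\la u,v\ra=1$. The non-zero homogeneous polynomial $\det Y_{u'}$ cannot vanish on the whole affine lattice $\{u'\in\Lambda_z:\la u',v\ra=1\}$. We may therefore assume that $Y_u$ is non-degenerate.

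Since $n\geq2$, there is an $a\in\Lambda_z$ with $\la a,v\ra=0$ and $a\notin\C u$. Let $x\in\Lambda_z$ be a positive multiple of the orthogonal projection of $u$ to $(\C a)^\perp$. Then $\la a,x\ra=(a,x)=\la u,x\ra=0$ and $(u,x)>0$. For integers $L$ and $j$, and $y\in\Lambda_z\cap(\C F)^\perp$, set
\[
F=u+La\,,\qquad \Xi_0=v+jx+y\,,\qquad E=-\frac{JF}{(F,F)}\,,\qquad\omega=\frac{i}{(F,F)}\,.
\]
The vector $E$ is rational. We have $\la F,\Xi_0\ra=\la F,E\ra=1$ and $E-\omega F\in H^{2,1}$, and
\[
\varepsilon+\omega=\frac{(F,v)+j\,(u,x)+i}{(F,F)}\,.
\]
The positive rational number $(u,x)/(F,F)$ has denominator $D\ge(F,F)/(u,x)$, and its multiples fill $D^{-1}\Z$ modulo one. Since $(F,F)\to\infty$ with $L$, Lemma \ref{lem:horo} shows that for every large $L$ some $j$ makes $\varepsilon+\omega$ equivalent to a point of $O$.

It remains to choose $y$, which does not affect $\varepsilon+\omega$. The polynomial $\det Y_{u+La}$ in $L$ is non-zero at $L=0$, so $Y_F$ is non-degenerate for large $L$. It then has rank at least $n-2$ on the $(n-1)$-dimensional space $(\C F)^\perp$, and is non-degenerate on some hyperplane of that space. The last hypotheses of Lemma \ref{lem:two} thus fail only on the zero set of a non-zero polynomial in $y$. We choose $y$ outside this set.
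\end{proof}

As an application, consider type IIB on the Fermat sextic
\begin{equation}\label{sextic}
x_1^6+x_2^6+x_3^6+x_4^6+x_5^3=0\quad\text{in }\mathbb P(1,1,1,1,2)\,,
\end{equation}
with the orientifold involution $x_1\to-x_1$. In the appendix we show that $n=62$ and $p=1$, and that the hypotheses of Theorem \ref{thm:exact} hold. We also find that the fluxes cancel the orientifold charges with no D-branes when $N=(9,8)$, in the normalisation of \cite{Plau}.

For these charges $N\cdot s$ is positive at all physical values of the coupling and the volume. So the theory has Minkowski vacua in which all 64 chiral multiplets are massive, and the values of the axio-dilaton and the K\"ahler modulus in these vacua are dense. They include arbitrarily weak coupling and arbitrarily large volume. No approximation to the periods is involved.

\subsection{Masses and ten-dimensional uplifts}

Density does not contradict the expectation that only finitely many vacua exist below a fixed cutoff \cite{HMVV}. On a compact subset of moduli space, a bound on the masses bounds $\partial_aP_{\Xi_K}$. It then bounds $\Xi_K$ by (\ref{grad}), and $F$ by (\ref{vac}). Only finitely many massive vacua remain. The heaviest mass must therefore diverge along any accumulating sequence of distinct vacua.

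Large field values also do not imply light moduli. At fixed shape in IIA, the tree-level K\"ahler potential makes the block $\partial_aP_{\Xi_K}$ contribute a mass squared of order $(\Xi_K,\Xi_K)$ in string units. By (\ref{norms}) this grows at least as $\lambda$ when $Q$-flux is present. The lack of a dilute limit for non-geometric fluxes is well known \cite{Blum}. Our vacua are thus controlled in the sense of \cite{MPT}, meaning large moduli and weak coupling. We do not obtain moduli masses below the Kaluza--Klein scale.

Two further limitations are shared with earlier work. First, on tori the conditions (\ref{tad}) are weaker than the full Jacobi identities \cite{IRW,GSS}. The complete conditions on a general Calabi--Yau are not known, and may exclude some of our fluxes. Second, we have neglected D-brane instantons and, in Theorem \ref{thm:main}, world-sheet instantons. These are expected to generate an exponentially small value of $W$ \cite{Palti}.

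\section{Summary}

We have shown that for $1\le p\le n-1$ and fixed non-zero charges, the massive supersymmetric Minkowski vacua of (\ref{W}) with perturbative periods are dense in the half-space $N\cdot s>0$. There are none outside this half-space, none for $p\geq n$, and only finitely many in a compact region for $p=0$. The result holds for all intersection numbers and with quantised fluxes. The charges can be as small as $(1,0,\dots,0)$, however many moduli there are. With exact periods we obtained density in the fields $\Phi^K$ at suitable arithmetic points, including the Fermat sextic.

The known cohomological conditions therefore cannot make this set of vacua finite, or keep it away from weak coupling. Any such restriction must come from further consistency conditions on non-geometric fluxes, or from the cutoff of the effective theory. The families above give explicit cases on which such conditions can be tested.

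\appendix
\section{The Fermat sextic}

The hypersurface $M$ defined by (\ref{sextic}) is smooth, with $h^{1,1}=1$ and $h^{2,1}=103$. Its Jacobian ring is
\[
R=\C[x_1,\dots,x_5]/(x_1^5,x_2^5,x_3^5,x_4^5,x_5^2)\,,\qquad \deg x_5=2\,.
\]
We use the residue description of its cohomology \cite{Steen,CG}. This identifies $H^{3-k,k}$ with $R_{6k}$, and the Yukawa coupling with the product $R_6\times R_6\times R_6\to R_{18}\cong\C$. The form attached to a monomial $x_1^{a_1}\cdots x_5^{a_5}$ transforms under the phase symmetries $\Z_6^4\times\Z_3$ with weights $a_i+1$. The forms that are odd under the involution are those with $a_1$ even. We take $\Lambda$ to be the odd part of $H^3(M,\Z)$ modulo torsion.

\paragraph{The point is arithmetic.}
Distinct monomials carry distinct characters of $\Z_6^4\times\Z_3$, and all these characters take values in $\Q(\sqrt{-3})$. Each monomial therefore spans an eigenline defined over this field. Hence $H^{3,0}$ and $H^{2,1}_-$ are defined over it too.

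\paragraph{The Yukawa coupling.}
Let $B$ be the even-degree part of $\C[x_2,x_3,x_4]/(x_2^5,x_3^5,x_4^5)$. The elements of $R$ that have even degree and are even in $x_1$ form the algebra
\[
R'=B\otimes\C[x_1^2]/(x_1^6)\otimes\C[x_5]/(x_5^2)\,.
\]
We halve all degrees in $R'$. The three factors then have top degrees $6$, $2$ and $1$, and $H^{2,1}_-$ corresponds to $R'_3$. The graded dimensions of $B$ begin $1,6,15,19$, and those of the product of the other two factors are $1,2,2,1$. Thus $n=19+30+12+1=62$.

In a graded algebra $A$ of top degree $d$, call $\ell\in A_1$ a Lefschetz element if $\ell^{\,d-2j}:A_j\to A_{d-j}$ is bijective for all $j\le d/2$. Equivalently, $\ell$ is the raising operator of an $sl_2$ action with this grading. A sum of Lefschetz elements is therefore a Lefschetz element of the tensor product \cite{Stanley}.

It follows that $x_2+x_3+x_4$ is a Lefschetz element of $\C[x_2,x_3,x_4]/(x_2^5,x_3^5,x_4^5)$. Its square is then one for $B$, with halved degrees, and
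\[
\ell=(x_2+x_3+x_4)^2+x_1^2+x_5
\]
is one for $R'$, where $d=9$. So multiplication by $\ell^3$ maps $R'_3$ bijectively to $R'_6$. The pairing $R'_3\times R'_6\to R'_9$ is perfect, as is clear in the monomial basis. Hence $Y_u$ is non-degenerate for the $u$ that corresponds to $\ell^3\in R'_3$.

\paragraph{The lattice.}
The lattice $\Lambda\cap V_z$ has rank 124. It is a primitive sublattice of $H^3(M,\Z)$ modulo torsion, which is unimodular of rank 208. If a prime divided all its symplectic products, reduction modulo that prime would give an isotropic subspace of dimension 124 in a symplectic space of dimension 208. This is impossible, so the products have greatest common divisor one. The normal form of an alternating integer matrix then gives two vectors with product one.

\paragraph{The charges.}
The fixed locus consists of an O7-plane on the divisor $x_1=0$ and three O3-planes at $x_2=x_3=x_4=0$. The divisor generates the Picard group. It is a triple cover of $\mathbb P^2$ branched over a smooth sextic curve, so its Euler number is $\chi=3\cdot3-2\cdot(-18)=45$. With no D-branes, equation (3.15) of \cite{Plau}, in our sign convention, gives
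\[
N_0=\tfrac12N_{O3}+\tfrac16\chi=9\,,\qquad N_1=8\,.
\]
The fluxes valued in $H^3_+(M)$ are set to zero, so there are no D-terms. Reference \cite{Plau} lists $h^{2,1}_+=0$ among its conditions for stabilisation, but only the vanishing of these fluxes is needed here. The $h^{2,1}_+=41$ vector multiplets contain no scalars.

\end{document}
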